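\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

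\title[Reflection groups and quotients of del Pezzo surfaces]{Reflection groups and quotients\\ of del Pezzo surfaces of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a del Pezzo surface of degree $2$ over a field $\ka$ of characteristic zero. Trepalin determined the groups $G \subset \Aut_{\ka}(X)$ for which $X/G$ can have a smooth $\ka$-point without being $\ka$-rational. We give a short proof of his theorem, including the existence of non-$\ka$-rational quotients. The proof applies the Chevalley--Shephard--Todd theorem to the reflections in $G$. It needs neither the classification of automorphism groups nor earlier theorems on quotients of surfaces.
\end{abstract}

\keywords{Rationality problems, del Pezzo surfaces, reflection groups, conic bundles}

\maketitle

\section{Introduction}

This paper is about rationality of quotients of del Pezzo surfaces of degree $2$ over a field~$\ka$ of characteristic zero. We call a surface \textit{$\ka$-rational} if it is birational to $\Pro^2$ over $\ka$, and \textit{rational} if this holds over the algebraic closure $\kka$. The two notions are compared by the criterion of Iskovskikh.

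\begin{theorem}[{\cite[Chapter 4]{Isk96}}]
\label{criterion}
Let $S$ be a smooth projective rational surface that is minimal over $\ka$. Then $S$ is $\ka$-rational exactly when $S(\ka) \neq \varnothing$ and $K_S^2 \geqslant 5$.
\end{theorem}

Trepalin studied finite quotients of conic bundles in \cite{Tr16a}, of del Pezzo surfaces of degree at least $4$ in \cite{Tr18a}, and of cubic surfaces in \cite{Tr16b}. For degree $2$ he obtained the following result. We say that an automorphism \textit{fixes a curve} if it has a curve of fixed points over $\kka$.

\begin{theorem}[{\cite[Theorem 1.6]{Tr18b}}]
\label{main}
Let $X$ be a del Pezzo surface of degree $2$ over $\ka$, let $G \subset \Aut_{\ka}(X)$ be a subgroup, and suppose that $X/G$ has a smooth $\ka$-point. Then $X/G$ is $\ka$-rational, except possibly in the following cases:
\begin{enumerate}
\item $G$ has order $1$ or $2$;
\item $G$ is isomorphic to $\CG_4$, $\CG_2^2$, $\DG_8$ or $Q_8$, and exactly one involution in $G$ fixes a curve;
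\item $G \cong \CG_3$, and its generators do not fix a curve;
\item $G \cong \SG_3$, and its involutions do not fix a curve.
\end{enumerate}
For every group in this list there are a field $\ka$ and a surface $X$ for which $X/G$ has a smooth $\ka$-point and is not $\ka$-rational.
\end{theorem}

The proof in \cite{Tr18b} is the only one we know; the later paper \cite{Tr19}, which adds degree~$1$, quotes it. That proof goes through the subgroups of the thirteen automorphism groups listed in~\cite{DI09}. It resolves the singularities of intermediate quotients, contracts curves on them, and applies the theorems of \cite{Tr16a} and \cite{Tr18a}.

We argue differently. Apart from the Geiser involution, every nontrivial element of $G$ that fixes a curve comes from a reflection of the three-dimensional space $H^0(X,-K_X)$. These reflections generate a finite group $W$, whose invariants form a polynomial ring. If a basic invariant has degree at least $3$, then the equation $t^2 = F(x,y,z)$ of $X$ can be solved for a basic invariant, and $X/G$ is $\ka$-rational. This one observation covers, for instance, the simple group of order $168$. Otherwise $W$ only changes signs of coordinates. Then either $|G|$ divides $6$, or explicit substitutions lead to a surface $t^2 - aw^2 = P(x,y)$, whose quotients are handled by counting branch points on $\Pro^1$.

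Besides textbook facts, the proof uses only Iskovskikh's results on minimal rational surfaces and the Chevalley--Shephard--Todd theorem.

\begin{remark}
Several ideas are taken from Trepalin. These are the passage to quotients by normal subgroups, the appearance of an Iskovskikh surface as the quotient by one reflection \cite[Lemma~4.5]{Tr18b}, and the count of singular fibres on a quotient conic bundle (\cite{Tr16a}, \cite[Section 3]{Tr18b}). The surface in Example \ref{example2} belongs to his family \cite[(6.1)]{Tr18b}. His paper also constructs examples with prescribed rationality of $X$ itself and invariant Picard number $1$. Those supplements are not part of Theorem \ref{main}, and we do not reprove them.
\end{remark}

The paper is organized as follows. Section 2 recalls standard facts on conic bundles and invariants. Section 3 treats quotients of Iskovskikh surfaces and quadrics. In Section 4 we prove the rationality assertion of Theorem \ref{main}. In Section 5 we obtain all the non-$\ka$-rational quotients from two diagonal surfaces.

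\begin{notation}
The field $\ka$ has characteristic zero. We write $\CG_n$, $\DG_8$, $Q_8$, $\AG_n$ and $\SG_n$ for the cyclic group of order $n$, the dihedral and quaternion groups of order $8$, and the alternating and symmetric groups. We put $\ii = \sqrt{-1}$, and $\omega$ is a primitive cube root of unity. The sign $\approx$ means birational equivalence over $\ka$. An automorphism is written as the image of $(x:y:z:t)$.
\end{notation}

\section{Preliminaries}

\subsection{Conic bundles}

For $A, B \in \ka(s)^*$ let $S(A,B)$ be the surface
$$
AT^2 + BZ^2 = 1.
$$
Let $p$ be a closed point of the projective $s$-line, and put $m = \ord_p A$ and $l = \ord_p B$. The \textit{residue} at $p$ is the value of $(-1)^{ml}A^lB^{-m}$ in $\ka(p)^*/\ka(p)^{*2}$. It is trivial if $m$ and $l$ are both even. Let $r(A,B)$ be the sum of the degrees of the points with nontrivial residue.

Recall the standard model of $S(A,B)$. Near $p$, rescaling brings the conic to the form $c_0T_0^2 + c_1T_1^2 + c_2T_2^2 = 0$, where $c_0$, $c_1$ are units and $\ord_p c_2$ is $0$ or $1$. The fibre over $p$ is smooth if $m$ and $l$ are even. Otherwise it is a pair of lines, which are conjugate over $\ka(p)$ exactly when the residue is nontrivial. If they are not conjugate, we contract one of them. The result is a smooth projective conic bundle $S \to \Pro^1$ with Picard number $2$ and $K_S^2 = 8 - r(A,B)$.

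\begin{definition}
A surface is \textit{good} if it is birational over $\ka$ to some $S(A,B)$ with $r(A,B) \leqslant 3$.
\end{definition}

Every $\ka$-rational surface is good, being birational to $S(1,1)$.

\begin{lemma}
\label{conic}
A good surface with a smooth $\ka$-point is $\ka$-rational. If $r(A,B) = 4$, then $S(A,B)$ is not $\ka$-rational.
\end{lemma}

\begin{proof}
By the Lang--Nishimura lemma \cite{Nis55}, a smooth $\ka$-point on a surface gives a $\ka$-point on every projective model. If $r(A,B) \leqslant 3$, then $S$ contracts to a minimal surface with $K^2 \geqslant 5$. On the other hand, a conic bundle with Picard number $2$ and $K^2 = 4$ is minimal \cite[Theorems 4 and 5]{Isk79}. Both assertions now follow from Theorem \ref{criterion}.
\end{proof}

\subsection{Invariants}

We use Hilbert's Theorem 90 in the following form. If a finite group acts faithfully on a field $K$ and semilinearly on a one-dimensional $K$-vector space, then that space has a nonzero invariant vector. The next lemma is a well-known consequence (cf.~\cite{Miy71}).

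\begin{lemma}
\label{line}
Let $u$, $v$ be independent variables and $K = \ka(u)$. Let a finite group $H$ act on $K(v)$ over $\ka$, preserving $K$ and $Kv$. Then $K(v)^H$ is purely transcendental over $\ka$.
\end{lemma}

\begin{proof}
The kernel $H_0$ of the action on $K$ multiplies $v$ by roots of unity, so $K(v)^{H_0} = K(v^m)$ for some $m$. By Theorem 90 for $H/H_0$, there is a nonzero invariant $v' \in Kv^m$. Then $K(v)^H = K^H(v')$, and L\"uroth's theorem applies to $K^H$.
\end{proof}

\begin{corollary}
\label{plane}
Let $f_1$, $f_2$, $f_3$ be independent variables of positive degrees. Let a finite group $H$ act on the graded algebra $\ka[f_1,f_2,f_3]$, preserving the subspaces $\ka f_1 + \ka f_2$ and~$\ka f_3$. Then the quotient of $\Proj \ka[f_1,f_2,f_3]$ by $H$ is $\ka$-rational.
\end{corollary}

\begin{proof}
Consider the group of Laurent monomials of degree zero. Let $u$ generate the subgroup of those not involving $f_3$, and let $v$ have the least positive exponent of $f_3$. The function field is $\ka(u,v)$, and Lemma \ref{line} applies.
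\end{proof}

A \textit{reflection} is a linear map of finite order with exactly one eigenvalue different from $1$, counted with multiplicity.

\begin{theorem}[{Chevalley, Shephard, Todd; see \cite[Chapter V, \S 5]{Bou68}}]
\label{CST}
Let $W \subset \mathrm{GL}_3(\ka)$ be a finite group generated by reflections. Then $\ka[x,y,z]^W$ is generated by three algebraically independent forms. Their degrees $d_1 \leqslant d_2 \leqslant d_3$ depend only on $W$. The group $W$ has order $d_1d_2d_3$ and contains exactly $\sum (d_i - 1)$ reflections.
\end{theorem}

If $\mm$ is the ideal of $\ka[x,y,z]^W$ generated by the invariant forms of positive degree, then a homogeneous basis of any graded complement to $\mm^2$ in $\mm$ is such a system of generators.

\section{Iskovskikh surfaces and quadrics}

Let $n \in \{1,2\}$ and $a \in \ka^*$, and let $P(x,y)$ be a form of degree $2n$ with $2n$ distinct roots on~$\Pro^1_{\kka}$. Consider the surface $Y \subset \Pro(1,1,n,n)$ given by
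\begin{equation}
\label{Y}
t^2 - aw^2 = P(x,y).
\end{equation}
For $n = 1$ it is a quadric. For $n = 2$ it is a singular model of an Iskovskikh surface in the sense of \cite{Tr18b}. The two propositions below are variants of results in \cite[Section 3]{Tr18b} and~\cite{Tr18a}. We prove them directly.

\begin{proposition}
\label{Isk}
Let $H \subset \Aut_{\ka}(Y)$ be a finite group whose elements act linearly on $x$, $y$ and multiply $t$ and $w$ by constants. If $Y/H$ is not good, then $n = 2$, the group $H$ acts faithfully on the line $\Pro^1$ with coordinates $(x:y)$, and $H$ is trivial, $\CG_2$ or $\CG_2^2$.
\end{proposition}

\begin{proof}
Put $K = \ka(x/y)$, $t_0 = t/y^n$ and $w_0 = w/y^n$, so that $\ka(Y) = K(t_0,w_0)$. The group $H$ preserves $K$, $Kt_0$ and $Kw_0$. It fixes $t^2/P$ and $w^2/P$, because each element multiplies the three terms of \eqref{Y} by one constant.

The kernel of the action on $K$ therefore acts by changing signs of $t_0$ and $w_0$. Suppose that it is nontrivial. Since $t_0^2 - aw_0^2 \in K^*$, its fixed field is $K(v)$, where $v$ is $t_0$, $w_0$, $w_0/t_0$ or~$w_0^2$. Then $Y/H$ is $\ka$-rational by Lemma \ref{line}.

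So let $H$ act faithfully on $K$, and write $K^H = \ka(s)$. By Theorem 90 there are homogeneous rational functions $\varphi(x,y)$ and $\psi(x,y)$ of degree $n$ such that $T = t/\varphi$ and $Z = w/\psi$ are invariant. As $\ka(Y) = K(T,Z)$ has degree at most $|H|$ over $\ka(s,T,Z)$, the latter is the fixed field. Thus
\begin{equation}
\label{AB}
Y/H \approx S(A,B), \qquad A = \varphi^2/P \in \ka(s), \qquad B = -a\psi^2/P \in \ka(s).
\end{equation}
The orders of $A$ and $B$ are even at every point of $\Pro^1/H$ that is neither a branch point nor the image of a root of $P$. Hence $r(A,B) \leqslant \beta + \nu$, where, over $\kka$, the number of branch points is $\beta$ and the number of free $H$-orbits of roots is $\nu$. By the Hurwitz formula $\beta \leqslant 3$, and $\beta \leqslant 2$ if $H$ is cyclic.

Suppose that $\beta + \nu \geqslant 4$. Then $\nu \geqslant 1$, and $\nu|H| \leqslant 2n \leqslant 4$. If $\nu = 1$, then $H$ is not cyclic, so $H \cong \CG_2^2$ and $n = 2$. If $\nu \geqslant 2$, then either $H \cong \CG_2$ and $n = 2$, or $H$ is trivial. In the last case $\beta = 0$, so $\nu = 4$ and again $n = 2$.
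\end{proof}

\begin{proposition}
\label{quadric}
Let $q$ be a nondegenerate ternary quadratic form over $\ka$, and let $Q$ be the affine quadric $q = 1$. Then $Q/H$ is good for every finite solvable group $H \subset \mathrm{O}(q)$.
\end{proposition}

\begin{proof}
We use induction on $|H|$. Let $H'$ be the projection of $H$ to the second factor of $\mathrm{O}(q) = \{\pm 1\} \times \mathrm{SO}(q)$. It is a finite solvable subgroup of $\mathrm{SO}_3(\kka) \cong \mathrm{PGL}_2(\kka)$, so it is cyclic, dihedral (possibly $\CG_2^2$), $\AG_4$ or $\SG_4$.

In the first two cases $H$ preserves a non-isotropic line defined over $\ka$. Indeed, this is clear if $H'$ is trivial, and otherwise we take the axis of a nontrivial normal cyclic subgroup of $H'$. The line and its orthogonal complement give $q = aw^2 + P(x,y)$. Proposition \ref{Isk} with $n = 1$ applies to the projective closure of $Q$.

In the other two cases $[H,H] = [H',H']$ contains a subgroup $V \cong \CG_2^2$ that is normal in~$H$. In suitable coordinates over $\ka$ the group $V$ consists of the even sign changes, $q = a_1u_1^2 + a_2u_2^2 + a_3u_3^2$, and $H$ acts by monomial matrices. The functions
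$$
v_1 = u_2u_3/u_1, \qquad v_2 = u_3u_1/u_2, \qquad v_3 = u_1u_2/u_3
$$
are $V$-invariant. They generate $\ka(Q)^V$, because $v_2v_3 = u_1^2$, $v_3v_1 = u_2^2$, $v_1v_2 = u_3^2$ and $v_1v_2v_3 = u_1u_2u_3$. So $Q/V$ is birational to the quadric
$$
a_1v_2v_3 + a_2v_3v_1 + a_3v_1v_2 = 1.
$$
The form on the left is nondegenerate, and $H/V$ acts linearly on the $v_i$ and preserves it. The induction hypothesis completes the proof.
\end{proof}

\section{Del Pezzo surfaces of degree 2}

Let $X$ be a del Pezzo surface of degree $2$ and $G \subset \Aut_{\ka}(X)$. By Lemma \ref{conic}, the first assertion of Theorem \ref{main} follows from the next proposition, which makes no assumption on $\ka$-points.

\begin{proposition}
\label{DP2}
If $G$ is not listed in Theorem \ref{main}, then $X/G$ is good.
\end{proposition}

The anticanonical ring of $X$ is
$$
R = \ka[x,y,z,t]/\big(t^2 - F(x,y,z)\big), \qquad \deg x = \deg y = \deg z = 1, \quad \deg t = 2,
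$$
where $F = 0$ is a smooth plane quartic $C$ (see \cite[Theorem III.3.5]{Kol96}). In particular, $F$ is irreducible over $\kka$. Since two plane curves always meet, smoothness also gives
\begin{equation}
\label{smooth}
F \notin (f,f')^2 \quad \text{for any forms } f, f' \in \kka[x,y,z] \text{ of positive degree.}
\end{equation}

The group $G$ acts on the graded ring $R$. It preserves the lines $\ka t$ and $\ka F$, since the only elements of $R_2$ with square in $\ka[x,y,z]$ are the quadratic forms and the multiples of $t$. The Geiser involution $\gamma = (x:y:z:-t)$ is central in $\Aut_{\ka}(X)$ and generates the kernel of the action on $C$. As $C$ has genus $3$, the group $G$ is finite. Eigenvalues will always refer to the action on $R_1$.

\subsection{The reflection group}

\begin{lemma}
\label{elements}
If $g \in G$ has a multiple eigenvalue, then in suitable coordinates over $\ka$
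$$
g = (x : y : \zeta z : \pm t), \qquad F(x,y,\zeta z) = F(x,y,z).
$$
An element $g \neq 1, \gamma$ fixes a curve if and only if it has this form with the sign $+$.
\end{lemma}

\begin{proof}
A multiple eigenvalue lies in $\ka$, so $g$ is diagonalizable over $\ka$. After rescaling in $\Pro(1,1,1,2)$ it fixes $x$ and $y$. Since $F(x,y,0) \neq 0$, it then fixes $F$ and sends $t$ to $\pm t$. If $\zeta \neq 1$, a fixed curve must lie over the line $z = 0$, and $t \neq 0$ over a general point of this line. So a fixed curve exists exactly when the sign is $+$. An element with distinct eigenvalues has finitely many fixed points on $\Pro^2$, and hence on $X$.
\end{proof}

Consider the graded automorphisms of $R$ that fix $t$, act on $R_1$ as reflections, and induce elements of $G$ on $X$. Let $W$ be the group they generate, and let $N$ be its image in $G$. We regard $W$ as a subgroup of $\mathrm{GL}(R_1)$ fixing $F$. The kernel of $W \to N$ lies in $\{\pm 1\}$, so $W$ is finite. The group $G$ normalizes $W$, so $N$ is normal in $G$. By Lemma \ref{elements}, every element of $G$ other than $\gamma$ that fixes a curve belongs to $N$. We have
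$$
X/N = \Proj R^W, \qquad R^W = \ka[x,y,z]^W[t]/(t^2 - F).
$$
Let $d_1 \leqslant d_2 \leqslant d_3$ and $\mm$ be as in Subsection 2.2.

\begin{lemma}
\label{large}
If $d_3 \geqslant 3$, then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Suppose first that $F \notin \mm^2$. By Maschke's theorem, $\mm^2 + \ka F$ has a graded $G$-invariant complement in $\mm$. Let $f_1$, $f_2$ be its homogeneous basis. Then $\ka[x,y,z]^W = \ka[f_1,f_2,F]$, so $R^W = \ka[f_1,f_2,t]$, and Corollary \ref{plane} applies.

Now let $F \in \mm^2$. Choose generators $f_i$ of degrees $d_i$ that span a $G$-invariant complement to $\mm^2$ in $\mm$. Then $F$ is a polynomial in the $f_i$ without linear terms, and it involves $f_3$ by~\eqref{smooth}. Since $\deg F = 4$, this forces $d_3 = 3$, $d_1 = 1$ and
$$
F = \ell f_3 + \Psi, \qquad \ell, \Psi \in \ka[f_1,f_2], \quad \ell \neq 0.
$$
We have $d_2 < 3$, since otherwise $f_1$ would divide $F$. Therefore $\ka f_1 + \ka f_2$ is $G$-invariant. As $f_3 = (t^2 - \Psi)/\ell$, the surface $X/N$ is equivariantly birational to $\Proj \ka[f_1,f_2,t]$, and Corollary \ref{plane} applies again.
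\end{proof}

\begin{lemma}
\label{signs}
If $d_3 \leqslant 2$, then in suitable coordinates over $\ka$ the group $W$ consists of all sign changes of $e$ of the variables $x$, $y$, $z$, where $0 \leqslant e \leqslant 3$.
\end{lemma}

\begin{proof}
Let $e$ be the number of degrees equal to $2$. By Theorem \ref{CST}, the group $W$ has order $2^e$ and contains $e$ reflections. If two reflections did not commute, then $W$ would be non-abelian of order $8$, and their conjugacy classes would contain four reflections. So $W$ is abelian, and hence diagonal over $\kka$. Being generated by reflections, it is a product of three cyclic groups, each acting on one coordinate. Their orders are the $d_i$. Thus all eigenvalues are $\pm 1$, and $W$ is diagonalizable over $\ka$.
\end{proof}

\subsection{Groups of sign changes}

\begin{lemma}
\label{twosigns}
If $d_3 \leqslant 2$ and $e \geqslant 2$, then $X/G$ is good.
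\end{lemma}

\begin{proof}
The group $W$ acts on $x$, $y$, $z$ by three different characters. So $G$ acts on $R_1$ by monomial matrices, and in particular it is solvable. The quartic $F$ is even in two variables, hence in all three. Write $F = q(x^2,y^2,z^2)$. The quadratic form $q$ is nondegenerate because $F$ is irreducible over $\kka$. The group $N$ consists of the automorphisms $(\pm x : \pm y : \pm z : t)$, so $\ka(X)^N$ is generated by $x^2/t$, $y^2/t$, $z^2/t$. These functions satisfy $q = 1$, and $G$ acts on them linearly, preserving $q$. Apply Proposition \ref{quadric}.
\end{proof}

If $F$ is even in $z$, then
\begin{equation}
\label{even}
F = az^4 + 2L_2(x,y)z^2 + L_4(x,y), \qquad a \neq 0,
\end{equation}
where the inequality holds because $F \notin (x,y)^2$.

\begin{lemma}
\label{onesign}
If $d_3 \leqslant 2$ and $e = 1$, then $X/G$ is good or $G$ is listed in Theorem \ref{main}.
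\end{lemma}

\begin{proof}
Let $W$ change the sign of $z$. In \eqref{even} put $w = z^2 + L_2/a$, so that $F = aw^2 + P(x,y)$. If the square of a linear form $\ell$ divided $P$, we would have $F \in (w,\ell)^2$. So $P$ has four distinct roots, and $X/N$ is the surface \eqref{Y} with $n = 2$.

The group $G$ commutes with $W$, so it preserves $\ka x + \ka y$ and $\ka z$. Each of its elements multiplies the three terms of \eqref{even} by one constant, and hence multiplies $w$ by a constant. Thus Proposition \ref{Isk} applies to $H = G/N$.

Suppose that $X/G$ is not good. Then $H$ acts faithfully on $(x:y)$ and is trivial, $\CG_2$ or~$\CG_2^2$. Faithfulness gives $\gamma \notin G$, so the involution generating $N$ is the only nontrivial element of $G$ that fixes a curve. If $|G| \leqslant 4$, then $G$ is in the list. If $|G| = 8$, then $G$ is not abelian, since a finite abelian group acting linearly on $\ka x + \ka y$ has cyclic image in $\mathrm{PGL}_2$. So $G$ is $\DG_8$ or $Q_8$, and it is in the list.
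\end{proof}

\subsection{Groups without reflections}

In this subsection $W$ is trivial, and we allow coordinates over $\kka$. Let $g \neq 1$ have a multiple eigenvalue. In Lemma \ref{elements} the sign must be $-$, and $g^2 = (x:y:\zeta^2z:t)$ must be trivial. Hence $g$ is either $\gamma$ or an involution of the form
$$
\iota = (x:y:-z:-t).
$$
Every involution has a multiple eigenvalue, so it is of one of these two kinds. Every element of order greater than $2$ has three distinct eigenvalues.

\begin{lemma}
\label{evenpart}
The order of $G$ is not divisible by $4$, and no involution $\iota \neq \gamma$ in $G$ commutes with an element of order $3$ in $G$.
\end{lemma}

\begin{proof}
Two different commuting involutions can be diagonalized together. They are then among $\gamma$, $(-x:y:z:-t)$, $(x:-y:z:-t)$ and $(x:y:-z:-t)$. The product of any two of these is induced by a reflection fixing $t$. So $G$ does not contain $\CG_2^2$.

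Let $g$ have order $4$. Its eigenvalues are distinct, so $g^2$ is not scalar on $R_1$, and we may assume that $g^2 = \iota$. Then $F$ has the form \eqref{even}, and $g$ preserves the pair of points $(0:0:1:\pm\sqrt{a})$. So $g^2$ fixes both points, whereas $\iota$ swaps them. Thus $G$ does not contain $\CG_4$ either.

An element of order $3$ commuting with $\iota$ can be written as $(\omega x : \omega^2 y : z : t)$, and it fixes $F$ because $a \neq 0$. Then \eqref{even} is a quadratic form in $z^2$ and $xy$, which contradicts irreducibility.
\end{proof}

\begin{lemma}
\label{oddpart}
Let $M \subset G$ be an abelian subgroup of odd order $m > 1$. Then $m = 3$ or $m = 7$. If $m = 7$, then in suitable coordinates $M$ is diagonal and
$$
F = c_1x^3y + c_2y^3z + c_3z^3x, \qquad c_1c_2c_3 \neq 0.
$$
\end{lemma}

\begin{proof}
Diagonalize $M$. It acts freely on $\Pro^2$ outside the three coordinate points. Let $\nu$ of these points lie on $C$, and let $h$ be the genus of $C/M$. The Hurwitz formula $4 = m(2h-2) + \nu(m-1)$ shows that $m$ divides $4 + \nu$.

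Suppose that $m \geqslant 5$. A coordinate line meets $C$ in a nonempty invariant set of at most four points, so it meets $C$ only in coordinate points. Hence $\nu \geqslant 2$, which forces $\nu = 3$ and $m = 7$. Moreover, the restriction of $F$ to each coordinate line is a single monomial.

As $C$ passes through the coordinate points and is smooth there, $F$ has no fourth powers and contains monomials divisible by $x^3$, by $y^3$ and by $z^3$. By the previous paragraph these are $x^3y$, $y^3z$ and $z^3x$, up to renaming the variables. The only other possible monomials are $x^2yz$, $xy^2z$ and $xyz^2$. They do not occur, because their ratios $z/x$, $x/y$, $y/z$ to the first three are not $M$-invariant.
\end{proof}

Groups of order $p$ and $p^2$ are abelian for every prime $p$. So Lemmas \ref{evenpart} and \ref{oddpart} and Sylow's theorem show that $|G|$ divides $42$. In particular, $G$ is solvable.

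\begin{lemma}
\label{seven}
If $7$ divides $|G|$, then $X/G$ is good.
\end{lemma}

\begin{proof}
The Sylow subgroup $M \cong \CG_7$ is normal. In the coordinates of Lemma \ref{oddpart} put
$$
u_1 = \frac{yz^2}{xt}, \qquad u_2 = \frac{zx^2}{yt}, \qquad u_3 = \frac{xy^2}{zt}.
$$
Their pairwise products are the $M$-invariant functions $x^3y/t^2$, $y^3z/t^2$ and $z^3x/t^2$, and
$$
q(u_1,u_2,u_3) := c_1u_2u_3 + c_2u_3u_1 + c_3u_1u_2 = 1.
$$
The squares $u_i^2$ are therefore $M$-invariant, and so are the $u_i$, because $|M|$ is odd. The ratios $u_1/u_3$ and $u_2/u_3$ are monomials in $x/z$ and $y/z$ with exponents $(-2,-1)$ and $(1,-3)$, whose determinant is $7$. So $\kka(X) = \kka(x/z,y/z,u_3)$ has degree at most $7$ over $\kka(u_1,u_2,u_3)$, and the latter field is $\kka(X)^M$. The two ratios are also algebraically independent, so $q$ is the only quadratic form taking the value $1$ at $(u_1,u_2,u_3)$.

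Both $G$ and $\Gal(\kka/\ka)$ normalize $M$, so they permute the eigenlines $\kka x$, $\kka y$, $\kka z$. They preserve $\kka t$ and $\kka F$, so these permutations are cyclic. Hence both groups preserve the $\kka$-span of the $u_i$. By Galois descent this span has a basis in $\ka(X)$, and such a basis generates $\ka(X)^M$. By its uniqueness, $q$ has coefficients in $\ka$ in this basis and is $G$-invariant. Apply Proposition \ref{quadric}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DP2}]
By Lemmas \ref{large}, \ref{signs}, \ref{twosigns} and \ref{onesign} we may assume that $W$ is trivial. By Lemma \ref{seven} we may then assume that $|G|$ divides $6$. No nontrivial element of $G$ other than the central involution $\gamma$ fixes a curve. So $G$ is listed in Theorem \ref{main} unless $G \cong \CG_6$.

In that case $\gamma \in G$ by Lemma \ref{evenpart}, and $X/G = \Pro^2/\CG_3$. A generator of $\CG_3$ has eigenvalues $1$, $\omega$, $\omega^2$, so $R_1$ is the sum of an invariant line and an invariant plane over $\ka$. The quotient is $\ka$-rational by Corollary \ref{plane}.
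\end{proof}

\section{Examples}

It remains to find, for each group in Theorem \ref{main}, a non-$\ka$-rational quotient with a smooth $\ka$-point. For order $2$ we treat both kinds of involutions other than $\gamma$; the quotient by $\gamma$ is always~$\Pro^2$.

\subsection{2-groups with one reflection}

\begin{example}
\label{example2}
Let $\ka = \mathbb{C}(b)$, where $b$ is a variable, and put $a = 1 - 17b$. Let $X$ be the surface
$$
t^2 = az^4 + b(x^4 + y^4).
$$
It has the automorphisms $\rho = (x:y:-z:t)$, $\sigma = (\ii x : -\ii y : z : t)$ and
$$
\tau_1 = (y:-x:z:t), \qquad \tau_2 = (y:-x:z:-t), \qquad \tau_3 = (y:-x:\ii z:t).
$$
Here $\rho$ is central, $\sigma^2 = \tau_1^2 = \tau_2^2 = \rho$, $\tau_3^2 = 1$ and $\tau_j\sigma\tau_j^{-1} = \sigma^{-1}$. Let $G$ be one of the groups
$$
\langle \rho \rangle \cong \CG_2, \qquad
\langle \rho, \tau_j \rangle \cong \begin{cases} \CG_4, & j = 1,2, \\ \CG_2^2, & j = 3, \end{cases} \qquad
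\langle \sigma, \tau_j \rangle \cong \begin{cases} Q_8, & j = 1,2, \\ \DG_8, & j = 3. \end{cases}
$$
The involution $\rho$ fixes a curve. Any other involution in $G$ equals some $\sigma^k\tau_3$. Diagonalizing it gives $(\ii x : -\ii y : \ii z : t) = (x:-y:z:-t)$, so it does not fix a curve.

The group $H = G/\langle \rho \rangle$ acts faithfully on $u = x/y$, with $\sigma(u) = -u$ and $\tau_j(u) = -1/u$. Thus the point $(1:2:1:1) \in X(\ka)$ has trivial stabilizer, and its image on $X/G$ is a smooth $\ka$-point.

The surface $X/\langle \rho \rangle$ is \eqref{Y} with $w = z^2$ and $P = b(x^4+y^4)$. The functions
$$
\varphi_+ = (x^4 - y^4)/(xy), \qquad \varphi_- = xy
$$
are $\sigma$-invariant, and $\tau_j(\varphi_\pm) = \pm\varphi_\pm$. So in \eqref{AB} we may take $(\varphi,\psi)$ equal to $(\varphi_+,\varphi_+)$, $(\varphi_-,\varphi_+)$ or $(\varphi_+,\varphi_-)$ for $j = 1$, $2$ or $3$ respectively. For $G = \langle \rho \rangle$ we take the first pair. With $c = u^2 + u^{-2}$ we have
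$$
\frac{\varphi_+^2}{P} = \frac{c^2-4}{bc}, \qquad \frac{\varphi_-^2}{P} = \frac{1}{bc}.
$$
The table gives a generator $s$ of $\ka(u)^H$ and the points of the $s$-line at which these two functions have odd order.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
|G| & s & c & \varphi_+^2/P & \varphi_-^2/P \\
\hline
2 & u & s^2 + s^{-2} & s^4 = -1 & s^4 = -1 \\
4 & u - u^{-1} & s^2 + 2 & \pm \ii\sqrt{2},\ \pm 2\ii & \pm \ii\sqrt{2} \\
8 & u^2 + u^{-2} & s & 0,\ \infty,\ \pm 2 & 0,\ \infty \\
\hline
\end{array}
$$
At least one of $\varphi$, $\psi$ is $\varphi_+$. Hence there are exactly four points at which $m = \ord A$ and $l = \ord B$ are not both even, and all four are defined over $\mathbb{C}$. Since $A \in b^{-1}\mathbb{C}(s)$ and $B \in ab^{-1}\mathbb{C}(s)$, the residue at such a point is the class of $b^l(ab)^m$, that is, of $a$, $b$ or $ab$. None of these is a square in $\ka$. So $r(A,B) = 4$, and $X/G$ is not $\ka$-rational by Lemma \ref{conic}.
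\end{example}

\subsection{Subgroups of $\SG_3$}

For the remaining groups we use an obstruction going back to Comessatti. The number of connected components of the real locus is a birational invariant of smooth projective real varieties \cite[Theorem 3.4.12]{BCR98}, and it equals $1$ for $\Pro^2$.

\begin{example}
\label{example3}
Let $\ka = \mathbb{R}$, and let $X$ be the surface
$$
t^2 = x^4 + y^4 + z^4.
$$
Let $\SG_3$ permute $x$, $y$, $z$ and multiply $t$ by the sign of the permutation. Let $G$ be any subgroup of $\SG_3$, so that $G$ is trivial, $\CG_2$, $\CG_3$ or $\SG_3$. By Lemma \ref{elements}, no nontrivial element of $G$ fixes a curve. The set $X(\mathbb{R})$ is the disjoint union of two compact sets $X_+$ and $X_-$, given by the sign of $t$, and every transposition swaps them.

The real points of $X/G$ are the images of the points $p \in X(\mathbb{C})$ such that $\overline{p} = gp$ for some $g \in G$. For such a point $g^2p = p$. So if $g$ has odd order, then $gp = p$ and $p$ is real.

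If $|G|$ is odd, put $M_1 = X_+$ and $M_2 = X_-$. If $|G|$ is even, we may assume that $G$ contains $(y:x:z:-t)$, and we put
$$
M_1 = X(\mathbb{R}), \qquad M_2 = \{\, p \in X(\mathbb{C}) : \overline{p} = gp \text{ for some transposition } g \in G \,\}.
$$
These two sets are disjoint, because a transposition fixes no real point. The set $M_2$ is infinite: it contains the points $(x : \overline{x} : 1 : t)$ of $X$ with $x^4 + \overline{x}^4 + 1 < 0$.

In both cases $M_1$ and $M_2$ are disjoint, compact, infinite and $G$-invariant, and their images cover $(X/G)(\mathbb{R})$. As $X/G$ has finitely many singular points, each image contains a smooth point. Therefore a resolution of $X/G$ has disconnected real locus, and $X/G$ is not $\mathbb{R}$-rational.
\end{example}

Examples \ref{example2} and \ref{example3} cover every group in the list. This completes the proof of Theorem~\ref{main}.

\end{document}
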